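\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Parameter-shifted shadowing]{A short proof of parameter-shifted shadowing for geometric Lorenz attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kiriki and Soma on parameter-shifted shadowing for geometric Lorenz flows. The proof needs none of their three extra conditions on the return map.
\end{abstract}

\maketitle

\section{Introduction}

The question considered here is whether approximate orbits can give an arbitrarily faithful picture of true orbits of a geometric Lorenz flow. If the approximate orbits are those of the flow itself, the answer is negative outside an exceptional case, by a theorem of Komuro \cite{Ko}. Kiriki and Soma \cite{KS} obtained a positive answer, for a certain class of flows, by using approximate orbits of a slightly shifted flow. This is the \emph{parameter-shifted shadowing property} (PSSP), and our purpose is to prove it more simply.

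The geometric model of the equations of Lorenz \cite{L} is due to Afraimovich--Bykov--Shil'nikov \cite{ABS} and Guckenheimer--Williams \cite{GW}. Tucker \cite{T} confirmed that the classical equations have an attractor of this kind. For later negative results on shadowing, see Arbieto--Reis--Ribeiro \cite{ARR} and Wen--Wen \cite{WW}. Recovering shadowing by a change of parameter goes back to the work of Coven--Kan--Yorke \cite{CKY} and Nusse--Yorke \cite{NY} on interval maps.

We begin, as \cite{KS} does, with the return map $L(x,y)=(\alpha(x),\beta(x,y))$.

\begin{thmA}
Every Lorenz map $L$ has PSSP with respect to the family $L_\mu(x,y)=L(x,y)-(\mu x,0)$.
\end{thmA}

The main theorem is deduced from it.

\begin{thmB}
Every geometric Lorenz flow has PSSP.
\end{thmB}

Precise statements are given in Section 2. In \cite{KS}, both theorems are proved under the additional conditions
\begin{equation}\label{extra}
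|\beta_x|,\,|\beta_y|<\frac{3}{4\sqrt2},\qquad 0.8<\alpha^2(1)<\alpha(1),\qquad \alpha'<2\ \text{ on }(0.8,1].
\end{equation}

The family $L_\mu$ and the overall plan are taken from \cite{KS}: use nested intervals for $\alpha$, then the contraction of $\beta$, and then cut approximate orbits of the flow at the cross section. The two substantial steps are done differently.

For the map, \cite{KS} builds the intervals recursively and follows them through three further iterates whenever they meet the discontinuity. We center the intervals at a slightly shrunken copy $(1-\nu)x_n$ of the pseudo-orbit $x_n$. They are then given by one formula, and one estimate for a single iterate applies everywhere (Lemma \ref{cover}).

For the flow, one compactness statement (Lemma \ref{compact}) replaces the interpolation of chains, the successive choices of constants near the singularity, and the case-by-case correction of crossing points. The idea of compactness up to broken orbits is borrowed from Morse theory, see \cite{S}. We also construct the shifted flows, whose existence is taken for granted in \cite{KS}. No result of the papers cited above is used in the proofs.

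\section{Preliminaries}

Put $\Sigma=[-1,1]^2$, $\Gamma=\{0\}\times[-1,1]$ and $\Sigma_\pm=\{(x,y)\in\Sigma:\pm x>0\}$. A \emph{Lorenz map} is a map $L=(\alpha(x),\beta(x,y)):\Sigma\setminus\Gamma\to\Sigma$ that is a $C^1$ embedding on each of $\Sigma_\pm$ and has the following properties. The function $\alpha$ is odd, and
\begin{equation}\label{lorenz}
\alpha(0+)=-1,\qquad \alpha(1)<1,\qquad \alpha'(0+)=\infty,\qquad \alpha'>\sqrt2\ \text{ on }(0,1].
\end{equation}
The function $\beta$ is a contraction in $y$, with constant $\kappa<1$. The images $L(\Sigma_\pm)$ are disjoint cusps with vertices $v_\pm\in\{\mp1\}\times[-1,1]$. Thus $L|\Sigma_\pm$ extends continuously to $\overline{\Sigma}_\pm$ by sending $\Gamma$ to $v_\pm$.

We write
$$a=\alpha(1),\qquad \lambda=\inf\alpha',\qquad \alpha_\mu(x)=\alpha(x)-\mu x,\qquad L_\mu=(\alpha_\mu,\beta).$$
By \eqref{lorenz} the infimum is attained, so $\lambda>\sqrt2$. The closures of the two cusps are disjoint compact sets. Hence, for small $\mu\ge0$, $L_\mu$ is a Lorenz map with the same vertices. Only such $\mu$ are considered.

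\begin{definition}
A finite or infinite sequence $p_0,p_1,\dots$ in $\Sigma$ is a \emph{$\delta$-pseudo-orbit} of $L_\mu$ if each $p_{n+1}$ lies within $\delta$ of $L_\mu(p_n)$. For $p_n\in\Gamma$, either vertex may serve as $L_\mu(p_n)$. A point $q$ \emph{$\varepsilon$-shadows} the sequence if, for each of its indices $n$, the point $L^n(q)$ is defined and $|L^n(q)-p_n|\le\varepsilon$.
\end{definition}

Theorem A has the following precise form.

\begin{theorem}[PSSP for Lorenz planar maps]\label{maps}
Let $L$ be a Lorenz map and $\varepsilon>0$. For every sufficiently small $\mu>0$ there is $\delta>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Every infinite $\delta$-pseudo-orbit of $L_\mu$ is $\varepsilon$-shadowed by a point whose $L$-orbit never meets $\Gamma$.
\item Every $\delta$-pseudo-orbit $p_0,\dots,p_m$ of $L_\mu$ with $p_m\in\Gamma$ is $\varepsilon$-shadowed by a point whose $L$-orbit first meets $\Gamma$ at time $m$.
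\end{enumerate}
\end{theorem}

Now place $\Sigma$ in the plane $z=1$ of $\mathbb R^3$. Let $\varphi^t$ be the flow of a $C^1$ vector field $X$, and let $T$ be the closure of the union of the forward orbits of $\Sigma\setminus\Gamma$. We call $\varphi$ a \emph{geometric Lorenz flow controlled by $L$}, with \emph{trapping region} $T$, if the following hold.
\begin{enumerate}[(G1)]
\item Near the origin, $X=(\lambda_1x,-\lambda_2y,-\lambda_3z)$ with $0<\lambda_3<\lambda_1<\lambda_2$.
\item Each $p\in\Sigma\setminus\Gamma$ first returns to $\Sigma$ at $L(p)$. The points of $\Gamma$ tend to $0$ without returning. The two branches of $W^u(0)$ first meet $\Sigma$ at $v_+$ and $v_-$.
\item $T$ is compact and $\Sigma$ is a cross section of it. That is, $X$ is transverse to a slightly larger concentric closed square $\Sigma'$, and $T\cap\Sigma'=\Sigma$.
\end{enumerate}
This is the usual model, and the one treated in \cite{KS}. In (G2) and (G3) we have spelled out the features of the cross section and the separatrices that are left there to the description of the model (see \S2 and \S4.2 of that paper).

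\begin{definition}
Let $\delta\ge0$ and $\tau>0$. A \emph{$(\delta,\tau)$-chain} for a geometric Lorenz flow $\psi$ is a map $c$ from $[0,\infty)$ to its trapping region, with $c(0)\in\Sigma$, for which there are times $0=s_0<s_1<\cdots$ such that $\tau\le s_{n+1}-s_n\le2\tau$ and
$$c(t)=\psi^{t-s_n}(c(s_n))\quad(s_n\le t<s_{n+1}),\qquad |c(s_{n+1})-c(s_{n+1}-)|\le\delta.$$
It is \emph{$\varepsilon$-shadowed by $\varphi$} if there are $q\in\Sigma$ and a $C^1$ diffeomorphism $h$ of $[0,\infty)$ with $|\varphi^{h(t)}(q)-c(t)|\le\varepsilon$ for all $t\ge0$. By continuity, the same bound then holds for the left limits $c(t-)$.
\end{definition}

Theorem B has the following precise form. PSSP as defined in \cite{KS} asks for its conclusion only for some $\tau$ and some $\mu$.

\begin{theorem}[PSSP for Lorenz flows]\label{flows}
Every geometric Lorenz flow $\varphi$ belongs to a $C^1$ family $\{\varphi_\mu\}_{0\le\mu\le\mu_0}$ of geometric Lorenz flows, with $\varphi_0=\varphi$, that has the following property. For all $\varepsilon,\tau>0$ and every sufficiently small $\mu>0$, there is $\delta>0$ such that every $(\delta,\tau)$-chain for $\varphi_\mu$ is $\varepsilon$-shadowed by $\varphi$.
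\end{theorem}

\section{PSSP for Lorenz planar maps}

Extend $\alpha$ and $\alpha_\mu$ continuously to each of $I_+=[0,1]$ and $I_-=[-1,0]$. The value at $0$ is thus $-1$ on $I_+$ and $1$ on $I_-$. The inverse branches of $\alpha$ are homeomorphisms $g_+:[-1,a]\to I_+$ and $g_-:[-a,1]\to I_-$. Given $\mu>0$, put
$$\nu=\frac{\mu}{1+\lambda-a+\mu}<\mu,\qquad \delta=(\lambda-\sqrt2)\,\nu.$$

\begin{proposition}\label{one}
Let $x_0,x_1,\dots$ be a sequence in $[-1,1]$ that is infinite or ends with $x_m=0$. Suppose that for each non-final index $n$ there is a sign $\iota_n$ with $x_n\in I_{\iota_n}$ and $|x_{n+1}-\alpha_\mu(x_n)|\le\delta$, where $\alpha_\mu$ is evaluated on $I_{\iota_n}$. Then there are points $u_n$ with $|u_n-x_n|\le4\mu$ such that $u_n\in I_{\iota_n}\setminus\{0\}$ and $\alpha(u_n)=u_{n+1}$ for each non-final $n$. In the finite case, $u_m=0$.
\end{proposition}

Let $K=1+\sqrt2$. For $x\in[-1,1]$, define the compact interval
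$$W(x)=\{u\in[-1,1]:\ |u-(1-\nu)x|\le K\nu\}.$$
It contains $x$, and its points lie within $(K+1)\nu\le4\mu$ of $x$.

\begin{lemma}\label{cover}
If $x\in I_\pm$, $x'\in[-1,1]$ and $|x'-\alpha_\mu(x)|\le\delta$, then $g_\pm$ is defined on $W(x')$ and maps it into $W(x)\cap(-1,1)$.
\end{lemma}

\begin{proof}
By symmetry we may work on $I_+$. Since $(1-\nu)\mu=(1+\lambda-a)\nu$,
\begin{equation}\label{identity}
(1-\nu)\alpha_\mu(x)=\alpha(x)-\lambda\nu x-\nu f(x),\qquad f(x)=\alpha(x)+(1-a)x.
\end{equation}
The function $f$ increases from $-1$ to $1$ on $I_+$. Every $u'\in W(x')$ satisfies
\begin{equation}\label{near}
|u'-(1-\nu)\alpha_\mu(x)|\le K\nu+(1-\nu)\delta<(1+\lambda)\nu.
\end{equation}
As $\alpha_\mu$ is increasing, \eqref{near} and \eqref{identity} at the point $1$ give
$$u'<(1-\nu)\alpha_\mu(1)+(1+\lambda)\nu=a.$$
So $u=g_+(u')$ is defined and $0\le u<1$. By \eqref{identity}, \eqref{near} and $\lambda>\sqrt2$,
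$$|\alpha(u)-\alpha(x)+\lambda\nu x|<(2+\lambda)\nu<\lambda K\nu.$$
Thus $(\alpha(u)-\alpha(x))/\lambda$ lies in the interval $[-\nu x-K\nu,-\nu x+K\nu]$, and so does $0$. Since $\alpha'\ge\lambda$, the number $u-x$ lies between these two. Hence $u\in W(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
There are points $u_n\in W(x_n)$ with $u_n=g_{\iota_n}(u_{n+1})$. In the finite case, start from $u_m=0$ and apply Lemma \ref{cover} repeatedly. In the infinite case, the lemma shows that the nonempty compact sets $g_{\iota_0}\cdots g_{\iota_{n-1}}(W(x_n))$ are nested, and we take $u_0$ in their intersection. In both cases $|u_n|<1$ for all $n$. Since $g_\pm$ vanishes only at $\mp1$, it follows that $u_n\ne0$ for each non-final $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
Let $p_n=(x_n,y_n)$ be a pseudo-orbit as in (i) or (ii). For each non-final $n$, let $\overline\Sigma_{\iota_n}$ be the half on which $L_\mu(p_n)$ is evaluated. Take $u_n$ from Proposition \ref{one} and put $q=(u_0,y_0)$. Then $L^n(q)=(u_n,w_n)$ for some $w_n$, and this orbit meets $\Gamma$ exactly as required.

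Let $\omega$ be a modulus of continuity for $\beta$ on both closed halves. Since $L^n(q)$ and $p_n$ lie in the same closed half,
$$|w_{n+1}-y_{n+1}|\le\kappa|w_n-y_n|+\omega(4\mu)+\delta.$$
As $w_0=y_0$, we get $|L^n(q)-p_n|\le4\mu+(\omega(4\mu)+\delta)/(1-\kappa)$ for all $n$. This bound tends to $0$ with $\mu$.
\end{proof}

\section{PSSP for Lorenz flows}

Let $\varphi$ be any geometric Lorenz flow, and fix $\tau>0$. By transversality there is $\ell>0$ such that $F(p,t)=\varphi^t(p)$ embeds the box $B=\Sigma'\times[-\ell,0]$. In particular, all return times to $\Sigma$ exceed $\ell$.

We compare paths, which need not be continuous, by the Fr\'echet distance
$$d(c,c')=\inf_h\,\sup_t|c(t)-c'(h(t))|.$$
Here $h$ runs over the increasing homeomorphisms between the two domains, and $d=\infty$ if there are none. The function $d$ is symmetric and satisfies the triangle inequality.

\subsection{Laps and approximate laps}

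A \emph{lap} of $\varphi$ is a path of one of three types:
\begin{enumerate}[(a)]
\item the orbit arc from a point $p\in\Sigma\setminus\Gamma$ to $L(p)$;
\item the arc from a point $p\in\Gamma$ along its orbit to $0$, and then along $W^u(0)$ to $v_+$ or $v_-$, parametrized by a compact interval;
\item the orbit of a point $p\in\Gamma$, parametrized by $[0,\infty)$, whose terminal point is defined to be $0$.
\end{enumerate}
A lap is determined by its initial and terminal points, which we call its \emph{ends}.

Let $S_\delta=\{(x,y,z):(x,y,1)\in\Sigma',\ |z-1|\le\delta\}$. Given a $(\delta,\tau)$-chain $c$ for $\varphi$, put
$$t_0=0,\qquad t_{i+1}=\inf\{t\ge t_i+\ell:\ c(t)\in S_\delta\},$$
stopping if $t_{i+1}=\infty$. By right continuity, $c(t_i)\in S_\delta$ whenever $t_i$ is finite. The pieces $c|[t_i,t_{i+1}]$, and the last piece $c|[t_i,\infty)$ if there is one, are called \emph{$\delta$-laps}. By (G3), the $0$-laps are the laps of types (a) and (c).

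\begin{lemma}\label{compact}
If $\delta_k\ge0$ and $\delta_k\to0$, then every sequence of $\delta_k$-laps has a subsequence that converges in $d$ to a lap.
\end{lemma}

\begin{proof}
Shift time so that the $k$-th piece is the part of a chain $c_k$ between the times $0$ and $R_k\le\infty$. We pass to subsequences freely, and may assume that $c_k(0)\to p\in T\cap\Sigma'=\Sigma$. The jumps of $c_k$ have size at most $\delta_k$ and are at least $\tau$ apart in time. So, for any times $b_k\ge0$, continuity of the flow gives
\begin{equation}\label{track}
c_k(b_k)\to q\ \Longrightarrow\ c_k(b_k+t)\to\varphi^t(q)\ \text{ locally uniformly in }t\ge0.
\end{equation}

Suppose that $p\notin\Gamma$, and let $R$ be its return time. The orbit of $p$ avoids $\Sigma'$ for $\ell\le t<R$ and crosses the interior of $\Sigma'$ transversally at time $R$. The chain $c_k$ follows this orbit by \eqref{track}, and it cannot jump over $S_{\delta_k}$. Hence $R_k\to R$, and the pieces converge to the lap from $p$ to $L(p)$.

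Now let $p\in\Gamma$. By \eqref{track}, we can choose $a_k\to\infty$ so slowly that
$$c_k(t)=\varphi^t(p)+o(1)\quad\text{uniformly on }[0,a_k].$$
Then $c_k(a_k)\to0$. If $\sup_{t\ge a_k}|c_k(t)|\to0$, then $R_k=\infty$ for large $k$, and the pieces converge to the lap of type (c) from $p$.

Otherwise we may fix $r\in(0,1)$ such that $X$ is linear on the closed $r$-ball about $0$ and the times $b_k=\inf\{t\ge a_k:|c_k(t)|\ge r\}$ are finite. Note that $|c_k(b_k)|\to r$. On $[a_k,b_k]$, the chain $c_k=(x_k,y_k,z_k)$ solves the linear equation between its jumps. Solve for $x_k$ backward from $b_k$, and for $y_k,z_k$ forward from $a_k$. In each coordinate the jumps contribute at most $\delta_k\sum_{j\ge0}e^{-\lambda_3\tau j}$. Therefore
$$c_k(t)=\bigl(e^{\lambda_1(t-b_k)}x_k(b_k),\,0,\,0\bigr)+o(1)\quad\text{uniformly on }[a_k,b_k].$$
So we may assume that $c_k(b_k)\to q=(\pm r,0,0)\in W^u(0)$. Let $R$ be the time that $q$ takes to reach $\Sigma$. The last formula and \eqref{track} give
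$$c_k(t)=\varphi^{t-b_k}(q)+o(1)\quad\text{uniformly on }[a_k,b_k+R+1].$$
As in the first case, $R_k-b_k\to R$. Since $c_k(a_k)\to0$, the paths $c_k|[0,a_k]$ and $c_k|[a_k,R_k]$ converge to the parts before and after $0$ of the lap of type (b) through $p$ and $q$.
\end{proof}

\begin{lemma}\label{laps}
\begin{enumerate}[\rm(i)]
\item For every $\rho>0$ there is $\delta>0$ such that every $\delta$-lap is at distance less than $\rho$ from a lap.
\item All laps lie in $T$, and a lap depends uniformly continuously on its ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows at once from Lemma \ref{compact}. For (ii), apply that lemma with $\delta_k=0$. If $p_k\in\Sigma_\pm$ tends to $p\in\Gamma$, any limit of the laps from $p_k$ has ends $p$ and $v_\pm$. So every lap is a limit of $0$-laps. It follows that all laps lie in $T$ and that they form a sequentially compact set. The map from a lap to its ends is continuous and injective on this set, so its inverse is uniformly continuous.
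\end{proof}

\subsection{Proof of Theorem \ref{flows}}

The shifted flows are obtained by bending the orbits just before they return to $\Sigma$.

\begin{lemma}\label{family}
For small $\mu\ge0$ there is a $C^1$ family of geometric Lorenz flows $\varphi_\mu$ controlled by $L_\mu$, with $\varphi_0=\varphi$, such that every lap of $\varphi_\mu$ is within a uniform distance $O(\mu)$ of a lap of $\varphi$.
\end{lemma}

\begin{proof}
The functions $g_\pm$ are $C^1$ up to the endpoints, because $\alpha'(0\pm)=\infty$. The closed cusps $C_\pm=\overline{L(\Sigma_\pm)}$ are disjoint. So there is a $C^1$ function $w$, supported in the interior of $\Sigma'$, with $w(x,y)=g_\pm(x)$ on $C_\pm$. For small $\mu$, the map $H_\mu=\mathrm{id}-(\mu w,0)$ is a diffeomorphism of $\Sigma'$ that fixes $v_\pm$ and satisfies $H_\mu\circ L=L_\mu$.

Take a smooth function $\theta$ equal to $0$ near $-\ell$ and to $1$ near $0$, and define on $B$
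$$F_\mu(p,t)=(1-\theta(t))\,\varphi^t(p)+\theta(t)\,\varphi^t(H_\mu(p)).$$
Both $F_\mu$ and $\partial_tF_\mu$ are $C^1$ in $(\mu,p,t)$, since $\partial_t\varphi^t=X\circ\varphi^t$. As $F_0=F$, the map $F_\mu$ is an embedding for small $\mu$. Near each point of $\partial B$ it agrees with $F$ or with $F\circ(H_\mu\times\mathrm{id})$. Hence $F_\mu(\partial B)=F(\partial B)$, so $F_\mu(B)=F(B)$, and the field $X_\mu=(\partial_tF_\mu)\circ F_\mu^{-1}$ equals $X$ near the boundary of this set. Extend it by $X$. The result is jointly $C^1$ in $\mu$ and the point, and so is its flow $\varphi_\mu$.

A point of $T\cap F(B)$ reaches $T\cap\Sigma'=\Sigma$ within time $\ell$. So, apart from its initial point, a lap of $\varphi$ ending at $q\in\Sigma$ meets $F(B)$ only in its last segment $F(q,\cdot)$, and a lap of type (c) does not meet it. Passing to $\varphi_\mu$ replaces this segment by $F_\mu(q,\cdot)$, which ends at $H_\mu(q)$. This proves the estimate, and (G2) for $L_\mu$. Condition (G1) holds because $0\notin F(B)$. Finally, the new trapping region lies in the compact set $T\cup F_\mu((C_+\cup C_-)\times[-\ell,0])$, which meets $\Sigma'$ only in $\Sigma$. As $X_\mu=X$ on $\Sigma'$, this gives (G3).
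\end{proof}

\begin{proof}[Proof of Theorem \ref{flows}]
Take the family of Lemma \ref{family}. By Lemma \ref{laps}(ii), choose $\eta\in(0,\varepsilon/4)$ so that two laps of $\varphi$ whose corresponding ends differ by at most $3\eta$ are at distance less than $\varepsilon/4$. Let $\mu>0$ be so small that every lap of $\varphi_\mu$ is within $\eta$ of a lap of $\varphi$, and that Theorem \ref{maps} applies with accuracy $\eta$. Let $\rho\in(0,\eta)$ be an admissible size of the errors in that theorem. Finally, take $\delta$ from Lemma \ref{laps}(i), applied to the flow $\varphi_\mu$ and the number $\rho/2$.

Cut a $(\delta,\tau)$-chain $c$ for $\varphi_\mu$ into its $\delta$-laps $c_0,c_1,\dots$. Choose laps $\gamma_i$ of $\varphi_\mu$ with $d(c_i,\gamma_i)<\rho/2$, and let $p_i$ be the initial point of $\gamma_i$. The terminal point of $\gamma_i$ and the point $p_{i+1}$ are both within $\rho/2$ of $c(t_{i+1})$. So $\{p_i\}$ is a $\rho$-pseudo-orbit of $L_\mu$. If it has a last term $p_m$, then $c_m$ has unbounded domain, so $\gamma_m$ has type (c) and $p_m\in\Gamma$.

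Theorem \ref{maps} gives a point $q$ that $\eta$-shadows $\{p_i\}$. Its $\varphi$-orbit consists of laps $\sigma_i$ starting at $L^i(q)$, one for each $c_i$. In the finite case, $\sigma_m$ and $\gamma_m$ both end at $0$. The ends of $\sigma_i$ are thus within $\eta+\rho<2\eta$ of those of $\gamma_i$. Choose a lap $\gamma_i'$ of $\varphi$ with $d(\gamma_i,\gamma_i')\le\eta$. Its ends are within $3\eta$ of those of $\sigma_i$, and so
$$d(c_i,\sigma_i)\le d(c_i,\gamma_i)+d(\gamma_i,\gamma_i')+d(\gamma_i',\sigma_i)<\frac\rho2+\eta+\frac\varepsilon4<\frac{3\varepsilon}4.$$

The durations of the $c_i$ and the $\sigma_i$ are bounded away from zero. The reparametrizations therefore join to form an increasing homeomorphism $h$ of $[0,\infty)$ with $|\varphi^{h(t)}(q)-c(t)|\le3\varepsilon/4$ for all $t$. Put $\zeta=\varepsilon/(4\max_T|X|)$, and replace $h$ by a $C^1$ diffeomorphism that agrees with it at the points $h^{-1}(j\zeta)$, $j=0,1,2,\dots$. This changes $h$ by at most $\zeta$, and hence $\varphi^{h(t)}(q)$ by at most $\varepsilon/4$. Thus $c$ is $\varepsilon$-shadowed by $\varphi$.
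\end{proof}

\end{document}
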